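\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\vol}{vol}

\title{Inverse problem for the unmarked length spectrum\\ of spheres of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider smooth spheres of revolution with one equator. Under a twist condition, and without analyticity or genericity assumptions, we prove that the unmarked length spectrum, with multiplicities, determines the even part of the profile, and hence determines a mirror symmetric metric among such metrics. Without twist this fails, even for real-analytic metrics close to the round one. We also obtain a version for the Laplace spectrum.
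\end{abstract}

\section{Introduction}

We ask what can be recovered about a sphere of revolution from the bare list of the lengths of its closed geodesics. In coordinates $(\vartheta,\varphi)\in[0,\pi]\times\R/2\pi\Z$, the metrics under consideration are
\begin{equation}\label{metric}
 g=a^2\big(f(\cos\vartheta)^2\,\dd\vartheta^2+\sin^2\vartheta\,\dd\varphi^2\big),
 \qquad a>0,\quad 0<f\in C^\infty([-1,1]),\quad f(\pm1)=1 .
\end{equation}
These are the smooth rotation invariant metrics on $S^2$ that have a single equator, along which the curvature is positive. We split the profile into its even and odd parts, $f=f_e+f_o$. The metric is \emph{mirror symmetric} if $f_o=0$. As for Zoll surfaces \cite[Chapter 4]{Besse}, the odd part has no effect on lengths, so at best one can recover $a$ and $f_e$.

Abbondandolo and Mazzucchelli \cite{AM} solved the problem for the \emph{marked} length spectrum, in which each length is labelled by the type of its geodesic. They showed that it determines the geodesic flow up to conjugacy, and that it distinguishes mirror symmetric metrics. Zelditch \cite{Z} recovered real-analytic surfaces of revolution of twist type from the Laplace spectrum, assuming that the length spectrum is simple, that is, that unrelated families of closed geodesics have different lengths. Br\"uning and Heintze \cite{BH} proved that the Laplace spectrum distinguishes mirror symmetric surfaces of revolution from one another. For spherically symmetric manifolds with boundary, de Hoop, Ilmavirta and Katsnelson \cite{dHIK} treated deformations that preserve the unmarked length spectrum.

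These results leave open whether the marking can be dropped when two smooth metrics are compared. The difficulty is that the list does not say which geodesic a length belongs to, and many geodesics may share one length. We show that the marking can always be dropped for metrics with twist, and that it cannot be dropped in general. Our proof regards an equality of two lengths as a rational point on a surface. The determinant method of Bombieri and Pila \cite{BP} shows that, apart from a negligible set, such points come from rational linear maps. The twist condition then rules out all nontrivial cancellations among these maps.

Section~\ref{sec:data} describes the data and contains the main statements. Section~\ref{sec:BS} puts the length spectrum and the Laplace spectrum into a common form. Section~\ref{sec:count}, the central step, counts coincidences of lengths. Uniqueness is proved in Section~\ref{sec:unique}, and the counterexamples are constructed in Section~\ref{sec:examples}. Three auxiliary lemmas are proved in the appendix.

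\section{Description of the closed geodesics}\label{sec:data}

\subsection{The action}

Along a unit speed geodesic, $c=a^2\sin^2\vartheta\,\dot\varphi$ is constant. Up to orientation, $0\le c\le a$. The value $c=0$ gives the meridians and $c=a$ gives the equator. For $0<c<a$ we put
\[
 z=\cos\vartheta=z_0\cos\psi,\qquad z_0=\sqrt{1-c^2/a^2},
\]
so that arclength is $af(z)\,\dd\psi$. Let $\langle\cdot\rangle$ be the mean over $\psi\in[0,2\pi]$. One oscillation in latitude has length $2\pi T(c)$ and advances $\varphi$ by $2\pi\sigma(c)$, where
\begin{equation}\label{Tsigma}
 T(c)=a\langle f(z)\rangle,\qquad
 \sigma(c)=\frac ca\Big\langle\frac{f(z)}{1-z^2}\Big\rangle .
\end{equation}
The action
\[
 F(c)=T(c)-c\sigma(c)=\frac a\pi\int_{-z_0}^{z_0}\frac{\sqrt{z_0^2-z^2}}{1-z^2}\,f(z)\,\dd z
\]
satisfies $F'=-\sigma$ and $F-cF'=T$. Writing $f_e=f_e(1)+(1-z^2)f_1$, we find
\begin{equation}\label{Feven}
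 F(c)=f_e(1)(a-c)+a\big\langle(z_0^2-z^2)f_1(z)\big\rangle .
\end{equation}
Since $f_e(1)=1$, the function $F(c)+c$ is a smooth function of $c^2\in[0,a^2]$. With $2\pi b$ denoting the length of a closed meridian,
\begin{equation}\label{ends}
 F(0)=b,\qquad F'(0)=-1,\qquad F(a)=0,\qquad F'(a)=-f(0).
\end{equation}

We count closed geodesics, iterates included, up to rotation and orientation. They are the iterates of the equator, the iterates of the meridian, and one geodesic for each pair
\begin{equation}\label{pairs}
 (c,n),\qquad 0<c<a,\quad n=(n_1,n_2)\in\Z^2,\quad n_2>0,\quad n_1/n_2=\sigma(c).
\end{equation}
The last one has length $2\pi n_2T(c)=2\pi(n_1c+n_2F(c))$.

\subsection{The data and the main results}

\begin{definition}
Two metrics of the form \eqref{metric} have the same (unmarked) length spectrum if there is a length preserving bijection between their closed geodesics, counted as above.
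\end{definition}

We use the twist hypothesis of \cite{Bleher}.

\begin{assumption}\label{twist}
$F''(c)\ne0$ for all $c\in[0,a]$.
\end{assumption}

By \eqref{Tsigma}, $aF''=\langle\cos^2\psi\,f_e'(z)/z\rangle$. An ellipsoid of revolution with semi-axes $a,a,\kappa a$ has $f^2=z^2+\kappa^2(1-z^2)$, so it satisfies Assumption~\ref{twist} whenever $\kappa\ne1$.

\begin{theorem}\label{thm:length}
Let $g_+$ and $g_-$ satisfy Assumption~\ref{twist}. They have the same length spectrum if and only if $a_+=a_-$ and the profiles $f_+$, $f_-$ have the same even part. In that case, if both are mirror symmetric, then $g_+=g_-$.
\end{theorem}

Thus, under twist, the unmarked length spectrum determines the marked one.

\begin{theorem}\label{thm:examples}
Every $C^\infty$ neighborhood of the round metric contains
\begin{itemize}
\item[(i)] two non-isometric, real-analytic, mirror symmetric metrics \eqref{metric} with the same length spectrum;
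\item[(ii)] uncountably many pairwise non-isometric, smooth, mirror symmetric metrics \eqref{metric} with the same length spectrum.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:laplace}
Let $g_+$ and $g_-$ satisfy Assumption~\ref{twist} and $f_\pm(0)\ge\frac12$. If their Laplacians are isospectral, then $a_+=a_-$ and $f_+$, $f_-$ have the same even part. If, in addition, one of the two metrics is mirror symmetric, then $g_+=g_-$.
\end{theorem}

The proof of Theorem~\ref{thm:length} uses the multiplicities, and we make no claim about the length spectrum as a set. Theorem~\ref{thm:laplace} does not assume a simple length spectrum, but it does not recover a nonzero odd part. We do not know whether its condition $f_\pm(0)\ge\frac12$, which for ellipsoids reads $\kappa\ge\frac12$, is needed.

\subsection{Reconstruction from the action}\label{sec:abel}

The function $F$ determines $a$ and $T$. Regard $T/a$ as an even function $m(z_0)$. The first formula in \eqref{Tsigma} is then an Abel equation, with the unique solution
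\begin{equation}\label{abel}
 f_e(z)=\frac{\dd}{\dd z}\Big(z\int_0^{\pi/2}m(z\sin\psi)\sin\psi\,\dd\psi\Big).
\end{equation}
Conversely, $a$ and $f_e$ determine $F$, and hence the length spectrum. So the task in Theorem~\ref{thm:length} is to prove that $F_+=F_-$.

\subsection{The curve of periods}\label{sec:periods}

Let $\Gamma$ be the graph of $F$, with points $I=(x,y)=(c,F(c))$. Let $H$ be the function on the closed positive quadrant that is homogeneous of degree one and equals $1$ on $\Gamma$. We put
\[
 u=(p,q)=\nabla H(I)=\frac{(\sigma(c),1)}{T(c)} .
\]
Until the end of Section~\ref{sec:unique} we impose Assumption~\ref{twist}. Then $u$ traces a smooth compact arc $\Sigma$ transverse to the rays through the origin. Let $C$ be the open cone over $\Sigma$, and let $\ell$ be homogeneous of degree one on $\overline C$ and equal to $1$ on $\Sigma$. We have $\nabla\ell(u)=I$. The geodesics \eqref{pairs} correspond bijectively to the points $n\in C\cap\Z^2$, and their lengths are $2\pi\ell(n)$.

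Let $\varepsilon=-\operatorname{sgn}F''$. We call $g$ \emph{prolate} if $\varepsilon=1$ and \emph{oblate} if $\varepsilon=-1$. The three functions $x+y$, $1/q$ and $1/p$ of $c$ equal $b$ at $c=0$. Their derivatives are $1-\sigma$, $c\sigma'$ and $-F\sigma'/\sigma^2$. Hence $x,y,p,q$ are strictly monotone, and for $0<c<a$,
\begin{equation}\label{ineq}
\begin{aligned}
 &0<x<a<x+y<b, &\quad& 0<q<1/b<p &\quad&\text{(prolate)},\\
 &0<y<b<x+y<a, && 0<p<1/b<q &&\text{(oblate)}.
\end{aligned}
\end{equation}

The Hessian of $\ell$ has rank one and sign $\varepsilon$. We parametrize $\Sigma$ by centro-affine arclength $s$ and introduce two functions on it:
\[
 \ell''(u)(\dot u,\dot u)=\varepsilon,\qquad
 k=\ell'''(u)(\dot u,\dot u,\dot u),\qquad
 w=|u\wedge\dot u|^{-1}.
\]
We extend $w$ to $C$ as a homogeneous function of degree zero. The basis dual to $(u,\dot u)$ is $(I,\varepsilon\dot I)$. Differentiating the relations $\ell'(u)\dot u=0$ and $\ell''(u)(\dot u,\dot u)=\varepsilon$ gives
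\begin{equation}\label{frenet}
 \ddot u=-\varepsilon u-\tfrac12\varepsilon k\,\dot u .
\end{equation}
Suppose that $A\in GL_2(\R)$ maps a piece of $\Sigma$ into a second such arc $\Sigma_*$. Then, at corresponding points and with a common sign,
\begin{equation}\label{covariance}
 \varepsilon_*=\varepsilon,\qquad \dot u_*=\pm A\dot u,\qquad k_*=\pm k,\qquad w_*=w/|\det A| .
\end{equation}
By \eqref{Feven}, $\Gamma$ extends smoothly across $c=0$ to a curve invariant under the reflection $(x,y)\mapsto(-x,y+2x)$. Hence $k=0$ at $c=0$. If $k$ is constant on $\Sigma$, it therefore vanishes, and \eqref{frenet} shows that $\ell^2$ is a quadratic form. We then call $\Sigma$ \emph{conic}.

\section{Bohr--Sommerfeld quantization and a trace formula}\label{sec:BS}

Let $\lambda_{m,0}<\lambda_{m,1}<\cdots$ be the Laplace eigenvalues with angular dependence $e^{\ii m\varphi}$. Colin de Verdi\`ere \cite{CdV} (see also \cite{Bleher}) proved for the metrics \eqref{metric} that
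\begin{equation}\label{BS}
 \lambda_{m,j}=H\big(|m|,j+\tfrac12\big)^2+O(1),\qquad\text{uniformly in } m\in\Z,\ j\ge0 .
\end{equation}
This yields the leading term of the trace formula in the usual way.

\begin{lemma}\label{lem:trace}
Let $t>0$, $t\notin a\Z\cup b\Z$, and $\phi\in C_c^\infty(0,\infty)$. As $h\to0$,
\[
 h^{3/2}\sum_{m,j}\phi\big(h\sqrt{\lambda_{m,j}}\big)e^{2\pi\ii t\sqrt{\lambda_{m,j}}}
 \longrightarrow\frac{2e^{\ii\varepsilon\pi/4}}{\sqrt t}\int\phi(E)\sqrt E\,\dd E
 \sum_{n\in C\cap\Z^2,\ \ell(n)=t}(-1)^{n_2}w(n).
\]
\end{lemma}

\begin{proof}
The terms with $m=0$ and the error in \eqref{BS} contribute $O(h^{-1})$ to the sum, and $m$ and $-m$ contribute equally. The relation $t\nabla H=n\in\Z^2$ holds on finitely many rays. None of them bounds the quadrant, since it implies $t=n\cdot I$ for the point $I\in\Gamma$ on the ray.

We use a conic partition of unity. On a small cone avoiding these rays, one component of $t\nabla H$ stays away from $\Z$. Summation by parts in the corresponding variable bounds the sum over each lattice line by $O(1)$, so the cone contributes $O(h^{-1})$.

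On a small cone around the ray $t\nabla H=n$ we apply Poisson summation over $\Z\times(\Z+\frac12)$. Only the frequency $n$ is stationary, and it carries the factor $(-1)^{n_2}$. In the coordinates $EI(s)$, the area element is $Ew\,\dd E\,\dd s$ and the phase is $2\pi E(t-n\cdot I(s))$. At the critical point the phase vanishes and its second derivative in $s$ is $2\pi\varepsilon Et$. Stationary phase in $s$ gives the claim.
\end{proof}

We now treat two situations together. In situation (L), $g_\pm$ satisfy Assumption~\ref{twist} and have the same length spectrum. In situation (S), they are isospectral and satisfy the hypotheses of Theorem~\ref{thm:laplace}. We write $a_0=\min(a,b)$.

\begin{lemma}\label{lem:constants}
In situation {\rm(S)}, $\varepsilon_+=\varepsilon_-$. In both situations, if $\varepsilon_+=\varepsilon_-$, then the two metrics have the same $b$ and the same $a_0$.
\end{lemma}

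\begin{proof}
By \eqref{ineq}, $\ell(n)>b$ for $n\in C\cap\Z^2$. In situation (L), the shortest length is therefore $2\pi a_0$. This gives $b$ in the oblate case. In the prolate case, we remove one copy of each multiple of $2\pi a_0$, and the shortest remaining length is $2\pi b$.

In situation (S) we use, as in \cite{BH}, that the eigenvalues of odd multiplicity are exactly the $\lambda_{0,j}$. They determine $b$ by \eqref{BS}. For an oblate metric, the wave trace is smooth on $(0,2\pi b)$. For a prolate metric, the linearized Poincar\'e map of the equator is a rotation by $2\pi/\sigma(a)\in(0,2\pi)$, hence nondegenerate, and the two orientations contribute equally. The first positive singularity is then at $2\pi a<2\pi b$, by the trace formula of \cite{DG}. So the spectrum determines $\varepsilon$ and $a_0$.
\end{proof}

Let $\mathcal E=a_+\Z\cup b_+\Z\cup a_-\Z\cup b_-\Z$. In both situations we arrive at
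\begin{equation}\label{data}
 \sum_{n\in C_+\cap\Z^2,\ \ell_+(n)=t}\omega_+(n)
 =\sum_{n\in C_-\cap\Z^2,\ \ell_-(n)=t}\omega_-(n),\qquad t\notin\mathcal E,
\end{equation}
where $\omega_\pm(n)=1$ in (L) and $\omega_\pm(n)=(-1)^{n_2}w_\pm(n)$ in (S). The strictly convex arc $t\Sigma_\pm$ contains $O(t^{2/3})$ lattice points \cite{Jarnik}. Hence the points $n$ with $\ell_\pm(n)\in\mathcal E$ have density zero.

\section{Coincidences of lengths}\label{sec:count}

\subsection{Good points}

For an integer $D$, let $N=\binom{D+3}{3}$, and let $E_N$ be the smallest possible sum of the degrees of $N$ distinct monomials in two variables. Since $E_N$ grows like $N^{3/2}$, we can fix $D$ so that
\begin{equation}\label{choiceD}
 E_N>20DN .
\end{equation}
Let $W_\pm(s)$ be the Wronskian of all monomials of degree at most $D$ in the two components of $u_\pm(s)$. An arc is \emph{algebraic} if it lies on a real algebraic curve. We define open subsets $U_\pm$ of the interiors of $\Sigma_\pm$ as follows.

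\medskip
\noindent\textbf{Case I.} If one of $\Sigma_\pm$ is not algebraic, let $U_\pm=\{W_\pm\dot k_\pm\ne0\}$.

\noindent\textbf{Case II.} If both are algebraic, let $U_\pm=\{\dot k_\pm\ne0\}$.

\medskip
The complement of $U_\pm$ will be handled by the following lemma, proved in Appendix~\ref{app:analytic}.

\begin{lemma}\label{lem:analytic}
A compact subarc of $\Sigma_\pm$ that is algebraic, or on which $k_\pm$ is constant, is real-analytic up to its endpoints. A compact subarc on which $W_\pm\dot k_\pm=0$ is of one of these two kinds.
\end{lemma}

In particular, if $U_+$ and $U_-$ are both empty, then both arcs are algebraic. We are then in Case II, and so both are conic.

In what follows, $\Sigma$ and $\Sigma_*$ each stand for one of $\Sigma_\pm$, possibly the same one.

\begin{definition}
A point $u(s_0)\in U\subset\Sigma$ is good if, for both choices of $\Sigma_*$,
\begin{itemize}
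\item[(a)] $k(s_0)$ and $-k(s_0)$ are nonzero and are not critical values of $k_*$;
\item[(b)] for every $A\in GL_2(\Q)$, $s_0$ is not a boundary point of the closed set $\{s:Au(s)\in\Sigma_*\}$.
\end{itemize}
Its class is the set of pairs $(e,A)$, with $e=\pm1$ and $A\in GL_2(\Q)$, such that $Au(s)\in\Sigma_e$ for all $s$ near $s_0$.
\end{definition}

Since $\dot k\ne0$ on $U$, the theorems of Sard and Baire show that good points are dense in $U$. By \eqref{covariance} and (a), a member $(e,A)$ is determined by $e$ and the point $Au(s_0)$, and there are finitely many such points. We list the members as $(e_i,A_i)$. A linear map multiplies the Wronskian by a nonzero constant. So each $A_iu(s_0)$ is again good, and its class consists of the pairs $(e_j,A_jA_i^{-1})$.

\subsection{Counting rational points}

Fix a good point $u(s_0)\in\Sigma$ and a choice of $\Sigma_*$. Let $J_0$ be a compact interval around $s_0$ such that $u(J_0)\subset U$ and (a) holds throughout $J_0$. By a \emph{solution} we mean a vector
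\begin{equation}\label{solution}
 (n,n_*)=t\,\big(u(s),u_*(s_*)\big)\in\Z^4,\qquad s\in J_0,\quad 0<t\le R .
\end{equation}
We divide the $(s,s_*)$ plane into squares of side $\rho=c_0R^{-3/2}$. Three solutions from one square have an exterior product of norm $O(R^3\rho^2)$. We fix $c_0$ so small that this norm is less than one. Then the solutions from any one square lie in a two-dimensional subspace of $\R^4$.

We will use the following computation. Every plane containing $(u,u_*)$ is spanned by that vector and a unit vector $(\tau\dot u,\ \nu u_*+\tau_*\dot u_*)$. The function
\[
 \Psi(r)=\ell(u+r\tau\dot u)-\ell_*\big(u_*+r(\nu u_*+\tau_*\dot u_*)\big)
\]
satisfies
\begin{equation}\label{jets}
 \Psi'(0)=-\nu,\qquad
 \Psi''(0)=\varepsilon\tau^2-\varepsilon_*\tau_*^2,\qquad
 \Psi'''(0)=k\tau^3-k_*\tau_*^3+O(\nu).
\end{equation}

We need two further facts. The first is a standard covering estimate, proved in Appendix~\ref{app:cover}.

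\begin{lemma}\label{lem:cover}
Let $\mathcal K\subset C^\infty(\R^2)$ be compact, and suppose that no member of $\mathcal K$ vanishes to infinite order at a point of a given compact rectangle. Then the zeros in the rectangle of each member meet $O(1/\rho)$ squares, uniformly over $\mathcal K$.
\end{lemma}

The second is a theorem of Heath-Brown \cite{HB}; see also \cite{Sal}. It is used only in Case II.

\begin{theorem}[Heath-Brown]\label{thm:HB}
Let $P$ be an absolutely irreducible integral form of degree at least three in four variables. For some $\beta<2$, the number of primitive integer zeros of $P$ of norm at most $R$ that lie on no line of the projective surface $P=0$ is $O(R^\beta)$.
\end{theorem}

\begin{lemma}\label{lem:squares}
For some $\beta\in(\frac32,2)$, only $O(R^\beta)$ squares contain a solution.
\end{lemma}

\begin{proof}
\textbf{Case I.} We use the determinant method \cite{BP,Pila}. Take $N$ solutions whose parameters lie in a square of side $R^{-1/20}$, and form the determinant of the values at these solutions of the $N$ monomials of degree $D$ in four variables. We factor $t^D$ out of each column and expand the columns in Taylor series about the center of the square. Terms that use the same Taylor coefficient in two columns vanish. So the determinant is $O(R^{DN-E_N/20})$. It is an integer, and by \eqref{choiceD} it is zero for large $R$. Hence all solutions lie on $O(R^{1/10})$ surfaces $P=0$, with $P$ a real form of degree $D$ and norm one.

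The function $P(u(s),u_*(s_*))$ vanishes to infinite order at no point with $s\in J_0$. To see this, write $P=\sum_{|\alpha|\le D}P_\alpha(n_*)n^\alpha$. If it did, then, because $W(s)\ne0$, every $P_\alpha(u_*(s_*))$ would vanish to infinite order. But $P_\alpha$ is a binary form and $\Sigma_*$ is transverse to the rays, so every $P_\alpha$ would be zero. Lemma~\ref{lem:cover} now gives $O(R^{1/10}/\rho)=O(R^{8/5})$ squares.

\textbf{Case II.} The points $[u(s):u_*(s_*)]$ form a connected real-analytic surface, which is Zariski dense in an irreducible complex projective surface $P=0$. Suppose that a complex line of this surface passes through a point $[u:u_*]$ at which $\nabla P\ne0$. Then the corresponding $\Psi$ vanishes identically, and \eqref{jets} gives $\nu=0$, $|\tau|=|\tau_*|\ne0$ and $k^2=k_*^2$. Thus all points $[u:u_*]$ on lines are zeros of the analytic function
\[
 |\nabla P(u,u_*)|^2\,(k^2-k_*^2),
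\]
which is not identically zero because $\dot k\ne0$. By Lemma~\ref{lem:cover} they meet $O(R^{3/2})$ squares. It also follows that the surface is not covered by lines, so $\deg P\ge3$.

If $P$ is proportional to an integral form, Theorem~\ref{thm:HB} bounds the remaining squares. Otherwise we write $P$ as a combination of rational forms with coefficients that are linearly independent over $\Q$. All solutions are zeros of one such form that is not a multiple of $P$, and Lemma~\ref{lem:cover} applies to it.
\end{proof}

\begin{proposition}\label{prop:count}
For each $\delta>0$ there is an open sector $\mathcal S$ around $u(s_0)$ with the following property. For all $n\in\mathcal S\cap\Z^2$ outside a set of relative upper density at most $\delta$, and for $e=\pm1$, the points $n_*\in C_e\cap\Z^2$ with $\ell_e(n_*)=\ell(n)$ are exactly those of the distinct vectors $A_in$, $e_i=e$, that lie in $\Z^2$.
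\end{proposition}

\begin{proof}
Take $\Sigma_*=\Sigma_e$. Let $J\subset J_0$ be an interval around $s_0$, so short that the arcs $A_iu(J)$ with $e_i=e$ are disjoint and lie in the interior of $\Sigma_e$. We count the primitive solutions with $s\in J$ that are not of the form $(n,A_in)$, $e_i=e$. By Lemma~\ref{lem:squares}, squares with at most three primitive solutions contribute $O(R^\beta)$.

Call a square \emph{rich} if it contains at least four primitive solutions. They span a rational plane $\Pi$. Taking one of them as the base point, we see that the function $\Psi$ of this plane has four zeros with $r=O(\rho)$. By Rolle's theorem, the three derivatives in \eqref{jets} are $O(\rho)$. For large $R$ it follows that $\varepsilon=\varepsilon_*$, that $|\tau|$ is bounded below, and that
\[
 \tau_*=\pm\tau+O(\rho),\qquad k_*(s_*)=\pm k(s)+O(\rho).
\]
This has two consequences. First, $\Pi$ is the graph of a matrix $A\in GL_2(\Q)$. Second, by (a), each column of squares contains $O(1)$ rich ones. So there are $O(1+|J|/\rho)$ rich squares over $J$, with a constant independent of $J$.

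Let $d$ be the covolume of $\Pi\cap\Z^4$ in $\Pi$. The primitive solutions from the square lie in a sector of $\Pi$ of area $O(R^2\rho)$. Two angularly consecutive ones span a triangle of area at least $d/2$. So their number is at most $1+O(R^2\rho/d)$. Given $B>0$, the rich squares with $d>B$ therefore contribute at most
\[
 c_1|J|R^2/B+O(R^{3/2}),
\]
where $c_1$ does not depend on $J$ or $B$.

Only finitely many rational planes have $d\le B$. If such a plane is the graph of $A$ and $(e,A)$ is not in the class, then $Au(s_0)\notin\Sigma_e$ by (b). After shrinking $J$, these planes carry no solutions with $s\in J$.

Every solution is a multiple of a primitive one. Replacing $R$ by $R/j$ and summing over $j\ge1$, we find at most $2c_1|J|R^2/B+O(R^\beta)$ exceptional solutions. The sector over $u(J)$ contains asymptotically at least $c_2|J|R^2$ lattice points with $\ell(n)\le R$, with $c_2>0$ independent of $J$. We choose first $B$ and then $J$.
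\end{proof}

\section{Unique recovery of the action}\label{sec:unique}

\subsection{Separation of lattices}

Fix a good point $u$, and put $\Lambda_i=A_i^{-1}\Z^2$. We insert $t=\ell(n)$ into \eqref{data} and use Proposition~\ref{prop:count} and \eqref{covariance}. In situations (L) and (S), respectively, this gives
\begin{equation}\label{relation0}
 \sum_ie_i\,1_{\Lambda_i}(n)=0,\qquad\qquad
 \sum_{i:\ n\in\Lambda_i}e_i\,|\det A_i|^{-1}(-1)^{(A_in)_2}=0,
\end{equation}
for all $n\in\mathcal S\cap\Z^2$ outside a set of relative upper density $\delta$. The left-hand sides are periodic on $\Z^2$ and do not depend on $\delta$. So they vanish on all of $\Z^2$. Starting instead from the good point $A_iu$, we see that they vanish on $\Lambda_i$. Hence \eqref{relation0} holds on $\R^2$.

In situation (L), both signs $e_i$ must occur, and \eqref{covariance} gives $\varepsilon_+=\varepsilon_-$. So Lemma~\ref{lem:constants} applies in both situations. \emph{In the oblate case we now exchange the two coordinates} of $I$, of $u$ and of $n$. Then, in either case, $\Gamma_\pm$ is a graph $y=G_\pm(x)$ over $[0,a_0]$, and \eqref{ineq} gives, at interior points,
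\begin{equation}\label{ineq2}
 0<x<a_0<x+y,\qquad 0<q<1/b<p ,
\end{equation}
with the same $a_0$ and $b$ for both curves.

We write $d(L)$ for the covolume of a lattice $L\subset\Q^2$. For a prime $r$, we put $L_r=L\otimes\Z_r$, and $\Z_{(r)}$ denotes the rationals with denominator prime to $r$. The following lemma is proved in Appendix~\ref{app:divide}.

\begin{lemma}\label{lem:divide}
Suppose that $\sum_L c_L\,d(L)\,1_L=0$, the sum being finite and the $c_L$ integers. Let $M$ be a lattice, $v\in M$, and $r$ a prime. Then
\[
 \sum_{L:\ v\in L,\ L_r\supset M_r}c_L\,d(L)\ \in\ r\,d(M)\,\Z_{(r)} .
\]
\end{lemma}

\begin{proposition}\label{prop:pair}
Let $u$ be a good point and $I=\nabla\ell(u)=(x,y)$. Then $G_+''=G_-''$ near $x$.
\end{proposition}

\begin{proof}
We write $A_iu=(p_i,q_i)$ and $A_i^{-T}I=(x_i,y_i)$. These numbers satisfy \eqref{ineq2}. We introduce lattices $L_i$, vectors $v_i\in L_i$ and two linear forms:
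\[
\begin{array}{lllll}
 \text{(L)}& L_i=A_i^T\Z^2, & v_i=A_i^T(0,1), & \xi(v)=b\,u\cdot v, & \zeta(v)=(I\wedge v)/a_0,\\[1mm]
 \text{(S)}& L_i=A_i^{-1}\Z^2, & v_i=A_i^{-1}(1,0), & \xi(v)=(I\cdot v)/a_0, & \zeta(v)=b\,u\wedge v .
\end{array}
\]
In situation (L) we take the Fourier transform of \eqref{relation0}, regarded as an identity between Dirac combs. In both situations we obtain
\begin{equation}\label{relation}
 \sum_ie_i\,d(L_i)\,\chi_i\,1_{L_i}=0 .
\end{equation}
Here $\chi_i=1$ in (L). In (S), $\chi_i$ is a character of $L_i$ of order two, with kernel $L_i^0$, and
\[
 d(L_i)\chi_i1_{L_i}=d(L_i^0)1_{L_i^0}-d(L_i)1_{L_i}.
\]
So \eqref{relation} has the form required in Lemma~\ref{lem:divide}.

Let $\mathcal B_i=\{|\xi|\le1,\ |\zeta|\le d(L_i)\}$. We claim that
\begin{equation}\label{box}
 v_i\in\mathcal B_i,\qquad L_i\cap\mathcal B_i\subset\Z v_i .
\end{equation}
The first assertion follows from $bq_i<1$ and $x_i<a_0$. For the second, in (L), let $v=A_i^T(m_1,m_2)$ with $m_1\ge1$. If $m_2\ge0$, then $\xi(v)\ge bp_i>1$. If $m_2\le-1$, then $|\zeta(v)|\ge d(L_i)(x_i+y_i)/a_0>d(L_i)$. In (S), let $v=A_i^{-1}(m_1,m_2)$ with $m_2\ge1$. If $m_1\ge1$, then $\xi(v)\ge(x_i+y_i)/a_0>1$. If $m_1\le0$, then $|\zeta(v)|\ge d(L_i)bp_i>d(L_i)$. This proves \eqref{box}.

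Choose $i_0$ with $d(L_{i_0})$ minimal. Let $v$ be the shortest positive real multiple of $v_{i_0}$ that belongs to some $L_i$. Then $v$ lies in every $\mathcal B_j$. By \eqref{box} and the minimality of $v$, if $v\in L_j$ then $v=v_j$. The number $\xi(v_j)$ equals $bq_j$ or $x_j/a_0$, so it determines the point $A_ju$ of $\Sigma_{e_j}$. Consequently, $v\in L_j$ for at most one member of each sign.

Let $v\in L_i$. We apply Lemma~\ref{lem:divide} with $M=L_i$ and any prime $r$. The member $i$ contributes $\pm d(L_i)$ to the sum, whether or not $L_i^0$ takes part, because $d(L_i^0)=2d(L_i)$. So another member $j$ must contribute. It is the only other member with $v\in L_j$, it has $e_j=-e_i$, and $(L_j)_r\supset(L_i)_r$. As this holds for all $r$, we get $L_j\supset L_i$. By symmetry, $L_i=L_j$.

Thus $S=A_jA_i^{-1}$ lies in $GL_2(\Z)$, and $v_i=v_j$ shows that it is upper triangular. Since $x_i,x_j,q_i,q_j$ are positive,
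\[
 S=\begin{pmatrix}1&\mu\\0&1\end{pmatrix},\qquad\mu\in\Z .
\]
Taking gradients in $\ell_{e_i}=\ell_{e_j}\circ S$ gives $x_i=x_j$ and
\begin{equation}\label{shear}
 G_{e_i}(x')=G_{e_j}(x')+\mu x'\qquad\text{for $x'$ near }x_i .
\end{equation}

Moreover $\chi_i=\chi_j$. This needs to be checked only in (S). In the prolate case the character is the parity of the second coordinate, which $S$ preserves. In the oblate case, $f_\pm(0)\ge\frac12$ and \eqref{ends} give $1<-G_\pm'<2$ at interior points, so $\mu=0$.

The members $i$ and $j$ therefore cancel in \eqref{relation}. We remove them and repeat the argument until no member is left. Then \eqref{shear} has been proved for every member, including the one for which $A_i$ is the identity.
\end{proof}

\subsection{Two conics}

\begin{lemma}\label{lem:conic}
If $\Sigma_+$ and $\Sigma_-$ are both conic, then $F_+=F_-$.
\end{lemma}

\begin{proof}
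We use the original coordinates. If $\ell^2$ is a quadratic form, so is $H^2$, and \eqref{ends} gives
\[
 F(c)=b\sqrt{1-c^2/\gamma}-c,\qquad
 \ell(n)^2=b^2n_2^2+\gamma(n_1-n_2)^2,\qquad
 \frac1\gamma=\frac1{a^2}-\frac1{b^2}.
\]
The sign of $\gamma$ is $\varepsilon$. We have to recover $a$ and $b$. In situation (S), $b$ is known by Lemma~\ref{lem:constants}. Weyl's law gives $\int_0^aF\,\dd c$, which for fixed $b$ is strictly increasing in $a$.

In situation (L), suppose first that the signs differ, say $\gamma_+>0>\gamma_-$. By \eqref{data}, for all $n\in C_-\cap\Z^2$ outside a set of density zero, $\ell_-(n)^2$ is a value of $\ell_+^2$ at a nonzero integer point. Choose a $\Q$-linear map from the rational span of $b_\pm^2,\gamma_\pm$ to $\Q$ that sends these four numbers to nonzero integers of the same signs. Applying it, we get the same property for two integral diagonal forms, with $Q_+$ definite and $Q_-$ indefinite.

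Take a prime $r\equiv-1$ modulo eight times the product of the four coefficients. By quadratic reciprocity, their absolute values are squares modulo $r$, while $-1$ is not. Hence $r$ divides every nonzero value of $Q_+$ to an even power. On the other hand, $Q_-$ has a nonsingular zero modulo $r$, so $r$ divides $Q_-(n)$ exactly once on some residue class modulo $r^2$. This is a contradiction.

So $\varepsilon_+=\varepsilon_-$, and Lemma~\ref{lem:constants} settles the prolate case. In the oblate case it gives $b$. The asymptotic number of lengths gives the area of $\{n\in C:\ell(n)\le1\}$. This area equals $\theta\operatorname{artanh}\theta/(2b^2)$, where $\theta^2=1-b^2/a^2$, and it determines $a$.
\end{proof}

\subsection{Reconstruction}

\begin{proof}[Proof of Theorems~\ref{thm:length} and \ref{thm:laplace}]
We first show that $F_+=F_-$. If $U_+$ and $U_-$ are empty, this is Lemma~\ref{lem:conic}. Otherwise, let $V\subset(0,a_0)$ be the nonempty open set of values of $x$ that correspond to points of $U_+$ or $U_-$. By Proposition~\ref{prop:pair} and the density of good points, $G_+''=G_-''$ on $V$.

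Consider a component of $(0,a_0)\setminus\overline V$. By Lemma~\ref{lem:analytic}, $G_+$ and $G_-$ are analytic on it, up to the endpoints. One endpoint lies in $\overline V$, and there $G_+''-G_-''$ vanishes to infinite order. Hence $G_+''=G_-''$ on all of $[0,a_0]$. By \eqref{ends}, the two curves have the same point and tangent at the meridian end. So $F_+=F_-$, and \eqref{abel} recovers $f_e$.

It remains to prove the last assertion of Theorem~\ref{thm:laplace}. The $\lambda_{0,j}$ are spectral invariants, and they are the eigenvalues of $-a^{-2}f^{-1}\partial_z(1-z^2)f^{-1}\partial_z$. Put
\[
 Y_o(z)=\int_0^zf_e,\qquad Y_e(z)=\int_{-1}^zf_o,\qquad Y=Y_o+Y_e,\qquad Y_1=Y_o(1).
\]
Then $Y_o$ is odd, $Y_e$ is even and vanishes at $\pm1$, and $Y$ is a coordinate with range $[-Y_1,Y_1]$. The map $(1-z^2)\partial_Y$ identifies the nonzero eigenvalues with those of the Dirichlet string $-a^{-2}(1-z^2)\partial_Y^2$. The trace of its Green operator is
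\[
 \sum_{j\ge1}\frac1{\lambda_{0,j}}
 =\frac{a^2}{2Y_1}\int_{-1}^1\frac{(Y_1^2-Y^2)Y'}{1-z^2}\,\dd z .
\]
The even part of $(Y_1^2-Y^2)Y'$ is $(Y_1^2-Y_o^2)Y_o'-(Y_oY_e^2)'$. After an integration by parts, the sum exceeds its value for the profile $f_e$ by
\[
 \frac{a^2}{Y_1}\int_{-1}^1\frac{z\,Y_o\,Y_e^2}{(1-z^2)^2}\,\dd z .
\]
Since $zY_o>0$ for $z\ne0$, this vanishes only if $f_o=0$. So if one of the two metrics is mirror symmetric, then so is the other, and they coincide.
\end{proof}

\section{Non-uniqueness without twist}\label{sec:examples}

The examples come from exchanging the two actions, which exchanges the roles of the equator and the meridians.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $\eta$ be smooth, even, $2$-periodic and $C^\infty$ close to $1$, with $\eta(0)=\eta(1)=1$. We put
\[
 H_\eta(x,y)=(x+y)\,\eta\Big(\frac x{x+y}\Big).
\]
The curve $H_\eta=1$ is the graph of $F(c)=X(c)-c$, $0\le c\le1$, where $X$ is the solution near $1$ of $X\eta(c/X)=1$. The function $X$ is even, and $X(0)=X(1)=1$. So $T=X-cX'$ is a smooth function of $c^2=1-z_0^2$. With $a=1$, formula \eqref{abel} defines an even function $f$, which is $C^\infty$ close to $1$ and is analytic if $\eta$ is.

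The function that \eqref{Feven} associates with this $f$ solves $F-cF'=T$ and vanishes at $c=1$. It is therefore our $F$. Comparing derivatives at $c=0$ gives $f(1)=1$. We have obtained a mirror symmetric metric $g_\eta$ with $H=H_\eta$ and $a=b=1$.

If $\eta\not\equiv1$, this metric is not round, so the rotations form the identity component of its isometry group. An isometry between two such metrics then preserves $|c|$, and hence $T$ and $F$. Distinct $\eta$ thus give non-isometric metrics.

The geodesics \eqref{pairs} of length $2\pi t$ correspond to the points $\theta=x/(x+y)\in(0,1)$ at which $t\nabla H_\eta\in\Z^2$, where
\[
 \nabla H_\eta=\big(\eta(\theta)+(1-\theta)\eta'(\theta),\ \eta(\theta)-\theta\eta'(\theta)\big).
\]
If $\eta$ is replaced by $\eta(1-\cdot)$ and $\theta$ by $1-\theta$, the two components are exchanged. This does not affect the condition $t\nabla H_\eta\in\Z^2$.

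For (i), we take $\eta_\pm(\theta)=1\pm\delta\cos\pi\theta\,\sin^2\pi\theta$ with $\delta>0$ small. Then $\eta_-(\theta)=\eta_+(1-\theta)$, and $\theta\mapsto1-\theta$ gives the required bijection.

For (ii), choose disjoint compact intervals $J_1,J_2,\ldots\subset(\frac13,\frac25)$ and nonzero smooth functions $\phi_j$ supported in $J_j$, with $\|\phi_j\|_{C^j}\le\delta2^{-j}$. For a set $\mathcal N$ of positive integers and $0\le\theta\le1$, put
\[
 \eta_{\mathcal N}(\theta)=1+\delta\sin^2\pi\theta
 +\sum_{j\notin\mathcal N}\phi_j(\theta)+\sum_{j\in\mathcal N}\phi_j(1-\theta),
\]
and extend it to an even $2$-periodic function. These functions are smooth and distinct. Consider the involution of $(0,1)$ that equals $1-\theta$ on $J_j\cup(1-J_j)$ for $j\in\mathcal N$, and $\theta$ elsewhere. It carries $\nabla H_{\eta_\emptyset}$ to $\nabla H_{\eta_{\mathcal N}}$, up to the order of the components. So all the metrics $g_{\eta_{\mathcal N}}$ have the same length spectrum.
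\end{proof}

\appendix
\section{Auxiliary lemmas}

\subsection{Proof of Lemma~\ref{lem:analytic}}\label{app:analytic}

We omit the index $\pm$. If $k$ is constant, analyticity follows from \eqref{frenet}. If the arc is algebraic, then on each side of any point it is the graph of a convergent Puiseux series. Smoothness forces the exponents to be integers and the two series to agree.

Now let $W\dot k=0$ on a compact arc. Let $O$ be the set of interior points near which the arc is analytic, and let $Z$ be the set of the remaining interior points. On each component of $O$, either $W\equiv0$ or $\dot k\equiv0$. So the component is algebraic or has constant $k$, and it is analytic up to its endpoints. It follows that $Z$ has no isolated points. It suffices to show that $Z$ is empty.

Suppose not. We have $W=0$ on $Z$, since $k$ is constant near any point where $W\ne0$. Order the monomials, starting with $1$, and let $W_j$ be the Wronskian of the first $j$ of them. Take the least $j$ such that $W_j=0$ on $Z$. As $Z$ has no isolated points, $W_j$ vanishes there to infinite order. Each component of $O$ has an endpoint in $Z$, so $W_j$ vanishes on $O$ as well.

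Choose a point of $Z$ at which $W_{j-1}\ne0$. Near it, the identity $W_j=0$ says that the $j$th monomial solves the linear differential equation for which the first $j-1$ form a fundamental system. So it is a linear combination of them. The arc is then algebraic, and hence analytic, near a point of $Z$. This is a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

Given $\Phi\in\mathcal K$ and a point of the rectangle, some directional derivative of $\Phi$, of some order $m\ge0$, is nonzero at that point. Choose linear coordinates with both axes close to that direction. Then all partial derivatives of order $m$ are nonzero on a convex neighborhood of the point, and this persists for nearby members of $\mathcal K$. By compactness, it suffices to count the cells of side $\rho$ of the corresponding coordinate grid that lie in this neighborhood and contain a zero.

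We use induction on $m$. For $m=0$ there are no zeros. For $m\ge1$, each grid line contains at most $m$ zeros, by Rolle's theorem. So $O(1/\rho)$ cells have a zero on their boundary. Any other cell with a zero contains an interior extremum of $\Phi$, and thus a zero of $\partial_1\Phi$. The induction hypothesis applies to $\partial_1\Phi$. \qed

\subsection{Proof of Lemma~\ref{lem:divide}}\label{app:divide}

Let $L^\cap$ be the intersection of the lattices in the sum. The set $v+\Z[1/r]L^\cap$ is dense in $\Q_r^2$. A vector of this set belongs to $L$ if and only if it belongs to $L_r$ and $v\in\Z[1/r]L$. Therefore
\begin{equation}\label{local}
 \sum_{L:\ v\in\Z[1/r]L}c_L\,d(L)\,1_{L_r}=0\qquad\text{on }\Q_r^2 .
\end{equation}

Normalize Haar measure by $\vol M_r=1$. Let $j$ be the dimension of the image of $L_r\cap M_r$ in $M_r/rM_r$. Then $j=2$ means that $L_r\supset M_r$, and $j=0$ means that $L_r\subset rM_r$. Moreover,
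\[
 \vol(L_r\cap M_r)-r\vol(L_r\cap rM_r)=
 \begin{cases}1-1/r,&j=2,\\ 0,&j=1,\\ (1-r)\vol L_r,&j=0.\end{cases}
\]
Integrating \eqref{local} against $1_{M_r}-r\,1_{rM_r}$ gives
\[
 \sum_{j=2}c_L\,d(L)=r\sum_{j=0}c_L\,d(L)\vol L_r ,
\]
both sums running over lattices that occur in \eqref{local}. Each number $d(L)\vol(L_r)/d(M)$ is a unit of $\Z_{(r)}$. Finally, if $L_r\supset M_r$, then $v\in L_r$, so the condition $v\in\Z[1/r]L$ is equivalent to $v\in L$. \qed

\end{document}
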